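# Minimal families of space curves and the common factor of maximal minors

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix a noetherian local ring $A$, with closed point $t$ and infinite residue field $k$, and a locally free sheaf $\mathcal N$ on $\mathbf P^3_A$. The study of biliaison leads one to look for flat families of curves $\mathcal C$ with a resolution
$$0\to\mathcal P\xrightarrow{\,u\,}\mathcal N\to\mathcal J_{\mathcal C}(h)\to0,\tag{$*$}$$
where $\mathcal P$ is *dissocié*, that is, a direct sum of line bundles. Hartshorne, Martin-Deschamps and Perrin determined all the possible $\mathcal P$ in [HMDP], Theorem 2.6. Their answer involves a function $q$, an integer $b_0$ and subsheaves $\mathcal N_{t,\le n}$, all defined by the sections of $\mathcal N_t$ that lift to $\mathcal N$ (see 1.1 and §2). This note gives a simpler proof of their theorem.

**Theorem 2.3.** *Let $\mathcal N$ be locally free of rank $r$ and not dissocié, and let $\mathcal P=\bigoplus_n\mathcal O(-n)^{p(n)}$ have rank $r-1$. The following are equivalent.*

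*i) A general $u\in\operatorname{Hom}(\mathcal P,\mathcal N)$ fits into a sequence $(*)$, with $\mathcal C$ a flat family of curves.*

*ii) The function $p$ satisfies:*

1. *$p^\sharp(n)\le q^\sharp(n)$ for all $n$;*
2. *$(\mathcal P_{\le n})_t\simeq\mathcal N_{t,\le n}$ whenever $n\le b_0$ and $p^\sharp(n)=q^\sharp(n)$.*

*The function $p=q$ defines a sheaf of rank $r-1$ satisfying these conditions. The least possible shift $h$ is $\sum_n nq(n)+\deg\mathcal N$, and it is attained exactly when $p=q$.*

Over a field, the function $q$ comes from [MDP], Chapter IV, and was extended to $\mathbf P^n$ by Nollet [N]. The proof in [HMDP] builds $u$ one section at a time. It first establishes a Bertini-type lemma, by estimating the dimension of an incidence variety stratum by stratum ([HMDP] 1.4, taken up again in [H] 2.6). It then carries the hypotheses of that lemma through successive torsion-free quotients, each with its own module of sections. This induction is made three times: for the criterion, for the eventual value of $q^\sharp$, and for the formula giving $q$. Zhang [Z] obtains related results over a field by an inductive exchange of basic elements. Chang's filtered Bertini theorem [C] needs subbundles and global generation, which are not available here.

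The proof below has no induction and no stratification. We view $u$ as a matrix with indeterminate coefficients and consider the greatest common divisor $g$ of its maximal minors. The minors are linear in each column, so the coefficients of a given column occur in $g$ or in the quotients by $g$, but not in both. Two completions of independent families of vectors then show that $g$ does not involve the coordinates of $\mathbf P^3$. This is Proposition 1.4, and all three of the above results follow from it.

The use of linearity is borrowed from the classical proof that the generic determinant is irreducible. For related irreducibility results on square matrices, see Frobenius [F] and Pokidkin [P]. Minors already appear in [HMDP] §3, as a way of computing $q$ once the theorem is known. Lemma 1.3 and the passage from $k$ to $A$ follow ideas of [HMDP]. They are proved in full here, and no result of that paper is assumed.

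## 0. General notation

Put $R=k[X,Y,Z,T]$. A subscript $t$ denotes restriction to the closed fibre $\mathbf P^3_k$.

A dissocié sheaf is written $\mathcal P=\bigoplus_{i=1}^m\mathcal O(-d_i)$. Its *degrees* $d_1\le\dots\le d_m$ depend only on its isomorphism class. Its *characteristic function* $p(n)$ counts the $d_i$ equal to $n$. We put $p^\sharp(n)=\sum_{l\le n}p(l)$, which is the rank of $\mathcal P_{\le n}=\bigoplus_{d_i\le n}\mathcal O(-d_i)$.

A *curve* is a closed subscheme of $\mathbf P^3$ of dimension one with no isolated or embedded points. A *flat family of curves* is an $A$-flat closed subscheme of $\mathbf P^3_A$ whose fibres are curves.

A property holds for a *general* element of a finite $A$-module $H$ if it holds for all elements whose class lies in some non-empty Zariski open subset of $H\otimes_Ak$. Such elements exist because $k$ is infinite.

Besides basic facts on sheaves on projective space and on depth, we use two standard results.

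**(D)** For a dominant morphism $V\to W$ of integral $k$-schemes of finite type, the fibres over some non-empty open subset of $W$ have dimension $\dim V-\dim W$ ([AG] II, Ex. 3.22).

**(L)** Let $v:\mathcal G'\to\mathcal G$ be a map of coherent sheaves on $\mathbf P^3_A$, with $\mathcal G$ flat over $A$. If $v_t$ is injective, then $v$ is injective and its cokernel is flat over $A$. This is [M], Theorem 22.5, applied at the closed points of $\mathbf P^3_A$, all of which lie over $t$.

## 1. The function $q$ and coprime minors

### a) Notation and first properties

In this section $\mathcal F$ is a torsion-free coherent sheaf on $\mathbf P^3_k$, and $M$ is a graded submodule of $H^0_*\mathcal F=\bigoplus_nH^0\mathcal F(n)$. Let $\mathcal F_{\le n}$ be the subsheaf generated by the elements of $M$ of degree at most $n$, or equivalently by $M_n$. Let $\alpha_n$ be its rank.

**Definition 1.1.** A map $u:\bigoplus\mathcal O(-d_i)\to\mathcal F$ *has values in $M$* if it is given by sections $s_i\in M_{d_i}$. It is *admissible* if, in addition, it is injective with torsion-free cokernel.

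Let $q^\sharp(n)$ be the largest rank of an admissible map with all $d_i\le n$, and put
$$q(n)=q^\sharp(n)-q^\sharp(n-1),\qquad b_0=\sup\{n: q^\sharp(n)=\alpha_n\}\in\mathbf Z\cup\{+\infty\}.$$

These are the invariants of [HMDP] 1.1 and 1.13.

Choose an integer $a$ and $e$ sections generating $\mathcal F^\vee(a)$. They define an embedding $\mathcal F\subset\mathcal O(a)^e$. It is locally split wherever $\mathcal F$ is locally free, hence at all points of codimension at most one. We thus regard an element of $M_n$ as a column in $R^e$ whose entries are forms of degree $n+a$. In particular $M_n=0$ for $n\ll0$. Since $q^\sharp$ is non-decreasing and bounded, $q$ is non-negative with finite support.

For a set $W$ of columns, $\operatorname{rk}W$ denotes its rank over the fraction field of $R$. For an irreducible form $f$, $\operatorname{rk}_fW$ denotes its rank *modulo $f$*, that is, over the fraction field of $R/(f)$. We have $\alpha_n=\operatorname{rk}M_n$, and we put $\beta_n=\min_f\operatorname{rk}_fM_n$.

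A family $(s_1,\dots,s_m)$ of homogeneous columns is *primitive* if its $m\times m$ minors have greatest common divisor $1$. Equivalently, it is linearly independent modulo every irreducible form.

**Lemma 1.2.** *A map $u=(s_1,\dots,s_m):\mathcal P\to\mathcal F$ with values in $M$ is admissible if and only if $(s_1,\dots,s_m)$ is primitive.*

**Proof.** Either condition makes $u$ injective, so assume that it is. Its cokernel $\mathcal E$ is torsion-free if and only if every irreducible form $f$ acts injectively on it. Let $S$ be the surface $f=0$. Since $f$ acts injectively on $\mathcal F$, the snake lemma shows that it acts injectively on $\mathcal E$ if and only if $u|_S$ is injective. As $\mathcal P|_S$ is locally free and $S$ is integral, this can be tested at the generic point of $S$. There it says that the $s_i$ are independent modulo $f$. ∎

It follows that the restriction of an admissible map to $\mathcal P_{\le n}$ is admissible, and that
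$$q^\sharp(n)\le\beta_n\le\alpha_n.\tag{1}$$

The next lemma describes the "obligatory" part of $\mathcal F$ (cf. [HMDP] 1.12).

**Lemma 1.3.** *Let $n\le b_0$. Then $q^\sharp(n)=\alpha_n$. If $\mathcal L\to\mathcal F$ is admissible of rank $q^\sharp(n)$, with degrees at most $n$, then its image is $\mathcal F_{\le n}$ and $\mathcal L\simeq\bigoplus_{l\le n}\mathcal O(-l)^{q(l)}$.*

**Proof.** Suppose first that $q^\sharp(n)=\alpha_n$. Take such an $\mathcal L$, which exists by the definition of $q$, and identify it with its image. Then $\mathcal F_{\le n}/\mathcal L$ is a subsheaf of rank zero of the torsion-free sheaf $\mathcal F/\mathcal L$. Hence $\mathcal L=\mathcal F_{\le n}$.

For $l\le n$, the elements of $M_l$ are now sections of $\mathcal L(l)$, so they are sections of $\mathcal L_{\le l}(l)$. Thus $\mathcal F_{\le l}=\mathcal L_{\le l}$, and
$$\alpha_l=\operatorname{rk}\mathcal L_{\le l}\le q^\sharp(l)\le\alpha_l .$$
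This determines the degrees of $\mathcal L$. It also shows that the equality $q^\sharp(n)=\alpha_n$ passes to smaller integers, so it holds for every $n\le b_0$. ∎

### b) The main theorem

**Proposition 1.4.** *Let $W_1,\dots,W_m$ be $k$-subspaces of $R^e$, each consisting of homogeneous columns of one degree. Let $0\le j\le m$, and suppose that:*

*a) $W_1\times\dots\times W_j$ contains a primitive family $(v_1,\dots,v_j)$ (no condition if $j=0$);*

*b) $\operatorname{rk}W_i\ge i+1$ for all $i>j$;*

*c) $\operatorname{rk}_fW_i\ge i$ for all $i>j$ and all irreducible forms $f$.*

*Then a general element of $W=W_1\times\dots\times W_m$ is primitive.*

**Proof.** We shall use the fact that $l$ independent vectors can be extended by a member of any set of rank greater than $l$.

Let $S_i$ be the linear combination of a basis of $W_i$ with a block $\lambda_i$ of indeterminate coefficients. By a) and b), $S_1\wedge\dots\wedge S_m\neq0$. Over the unique factorization domain $R[\lambda_1,\dots,\lambda_m]$, write
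$$S_1\wedge\dots\wedge S_m=g\,\eta,$$
where $g$ is a polynomial and the coordinates of $\eta$ have greatest common divisor $1$.

The coordinates on the left are the maximal minors. They are homogeneous in $X,Y,Z,T$ and linear in each block $\lambda_i$. Hence $g$ is homogeneous in $X,Y,Z,T$, and **a block that occurs in $g$ does not occur in $\eta$**. Substituting the coordinates of $s\in W$ for the $\lambda_i$ gives
$$s_1\wedge\dots\wedge s_m=g(s)\,\eta(s).$$

*The blocks $\lambda_i$ with $i>j$ do not occur in $g$.* Fix $i>j$. By b), we can extend $v_1,\dots,v_j$ to $m+1$ independent columns by going through $W_{j+1},\dots,W_m$ in order, taking two columns from $W_i$ and one from each other space. Omitting either of the two gives elements $s,s'\in W$ that differ only in position $i$ and whose exterior products are linearly independent. If $\lambda_i$ occurred in $g$, both products would be multiples of $\eta(s)=\eta(s')$, a contradiction.

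*The variables $X,Y,Z,T$ do not occur in $g$.* By the previous step, $g(s)$ is the same element $g_0\in R$ for all $s$ beginning with $v_1,\dots,v_j$. If $g$ had positive degree in $X,Y,Z,T$, then $g_0$ would be zero or a form of positive degree. Some irreducible form $f$ would divide it, and all these families $s$ would be dependent modulo $f$. But $v_1,\dots,v_j$ are independent modulo $f$, and by c) they extend to an element of $W$ that is independent modulo $f$.

So $g$ is a non-zero polynomial function on $W$. The coordinates of $\eta$ have no common factor, so their zero set has codimension at least two in $W\times\mathbf A^4$. Apply (D) to those of its components that dominate $W$. For general $s$, the zero set of $\eta(s)$ then has codimension at least two in $\mathbf A^4$, and $g(s)\in k^\times$. Such an $s$ is primitive. ∎

**Theorem 1.5** (cf. [HMDP] 1.5). *Let $\mathcal P=\bigoplus_{i=1}^m\mathcal O(-d_i)$ have characteristic function $p$. The following are equivalent.*

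*i) A general map $\mathcal P\to\mathcal F$ with values in $M$ is admissible.*

*ii) Some map $\mathcal P\to\mathcal F$ is admissible.*

*iii) We have $p^\sharp\le q^\sharp$, and $\mathcal P_{\le n}\simeq\mathcal F_{\le n}$ whenever $n\le b_0$ and $p^\sharp(n)=q^\sharp(n)$.*

*These conditions hold for $p=q$.*

**Proof.** Clearly i) implies ii). To deduce iii) from ii), restrict the map to $\mathcal P_{\le n}$ and apply the definition of $q$ and Lemma 1.3. The same lemma gives iii) for $p=q$.

Assume iii). By (1), for every $i$ we have
$$i\le p^\sharp(d_i)\le q^\sharp(d_i)\le\beta_{d_i}\le\alpha_{d_i}.\tag{2}$$
Put $W_i=M_{d_i}$. Let $j$ be the last index with $\alpha_{d_j}=j$, or $0$ if there is none. Then (2) gives hypotheses b) and c) of 1.4.

If $j>0$, put $n=d_j$. For $i=j$ all the terms of (2) equal $j$, so $n\le b_0$ and $\mathcal P_{\le n}\simeq\mathcal F_{\le n}$. Choose an admissible map $\mathcal L\to\mathcal F$ of rank $q^\sharp(n)=j$ with degrees at most $n$. By 1.3 we have $\mathcal L\simeq\mathcal F_{\le n}$, so its degrees are $d_1,\dots,d_j$. By 1.2, this gives hypothesis a).

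Now 1.4 and 1.2 give i). ∎

### c) Computing $q$

**Corollary 1.6** (cf. [HMDP] 1.15). *For $n\le b_0$ we have $q^\sharp(n)=\alpha_n=\beta_n$. For $n>b_0$ we have $q^\sharp(n)=\min(\alpha_n-1,\beta_n)$.*

**Proof.** The first assertion follows from 1.3 and (1). For $n>b_0$, put $m=\min(\alpha_n-1,\beta_n)$. Then $q^\sharp(n)\le m$ by (1) and the definition of $b_0$. For the reverse inequality, apply 1.4 with $j=0$ and $W_1=\dots=W_m=M_n$. ∎

## 2. Families of curves

Let $\mathcal N$ be locally free of rank $r$ on $\mathbf P^3_A$ and not dissocié. Since $\operatorname{Pic}\mathbf P^3_A=\mathbf Z$, we have $\bigwedge^r\mathcal N\simeq\mathcal O(\deg\mathcal N)$. We apply §1 to
$$\mathcal F=\mathcal N_t,\qquad M=\operatorname{Im}\bigl(H^0_*\mathcal N\to H^0_*\mathcal N_t\bigr).$$
As in [HMDP] 2.4, this defines $q$, $b_0$ and $\mathcal N_{t,\le n}=\mathcal F_{\le n}$. For $\mathcal P$ dissocié, the maps $\mathcal P_t\to\mathcal N_t$ with values in $M$ are exactly the restrictions of the maps $\mathcal P\to\mathcal N$.

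### a) Preliminary results

**Lemma 2.1.** *For $n\gg0$ we have $q^\sharp(n)=r-1$.*

**Proof.** For large $n$ the sheaf $\mathcal N(n)$ is globally generated, so $\mathcal F_{\le n}=\mathcal N_t$ and $\alpha_n=\beta_n=r$. By 1.6 it suffices to show that $n>b_0$.

Otherwise 1.3 gives an isomorphism from a dissocié sheaf onto $\mathcal N_t$, with values in $M$. It lifts to a map $\mathcal L\to\mathcal N$ with $\mathcal L$ dissocié of rank $r$. The lift is surjective by Nakayama's lemma, hence an isomorphism. This contradicts the hypothesis on $\mathcal N$. ∎

**Proposition 2.2.** *Let $\mathcal P=\bigoplus_{i=1}^{r-1}\mathcal O(-d_i)$. A map $u:\mathcal P\to\mathcal N$ fits into a sequence $(*)$, with $\mathcal C$ a flat family of curves, if and only if $u_t$ is admissible. In that case $h=\sum d_i+\deg\mathcal N$.*

**Proof.** Given $(*)$, flatness yields an exact sequence $0\to\mathcal P_t\to\mathcal N_t\to\mathcal J_{\mathcal C_t}(h)\to0$. So $u_t$ is admissible, and first Chern classes give the value of $h$.

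Conversely, suppose $u_t$ is admissible. Write $u=(s_1,\dots,s_{r-1})$, and put $\mathcal E=\operatorname{Coker}u$ and $h=\sum d_i+\deg\mathcal N$. Exterior multiplication by $s_1\wedge\dots\wedge s_{r-1}$ induces a map
$$w:\mathcal E\to\mathcal O(h).$$
At a point of $\mathbf P^3_k$ of codimension at most one, the torsion-free sheaf $\mathcal E_t$ is free. There the $s_i$ are part of a basis of $\mathcal N_t$, so $w_t$ is an isomorphism. Hence $w_t$ is injective, and its cokernel is supported in dimension at most one.

By (L), both $u$ and $w$ are injective with flat cokernel. This gives $(*)$ for a flat closed subscheme $\mathcal C$ with $\dim\mathcal C_t\le1$.

All fibres of $\mathcal C$ have the same Hilbert polynomial, so all have dimension at most one. By flatness, $(*)$ gives the structure sheaf of each fibre a locally free resolution of length two. By the Auslander–Buchsbaum formula, that sheaf has positive depth at its closed points. So the fibres are all curves or all empty. If they were empty, $(*)$ would split because $H^1\mathcal P(-h)=0$, and $\mathcal N$ would be dissocié. ∎

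### b) Construction of the families

**Theorem 2.3.** *Let $\mathcal P$ be dissocié of rank $r-1$, with characteristic function $p$. A general $u\in\operatorname{Hom}(\mathcal P,\mathcal N)$ fits into a sequence $(*)$, with $\mathcal C$ a flat family of curves, if and only if:*

1. *$p^\sharp(n)\le q^\sharp(n)$ for all $n$;*
2. *$(\mathcal P_{\le n})_t\simeq\mathcal N_{t,\le n}$ whenever $n\le b_0$ and $p^\sharp(n)=q^\sharp(n)$.*

*The function $p=q$ defines a sheaf of rank $r-1$ satisfying these conditions. Every sequence $(*)$ has $h\ge\sum_n nq(n)+\deg\mathcal N$, with equality exactly when $p=q$.*

**Proof.** If some $u$ fits into a sequence $(*)$, then $u_t$ is admissible by 2.2, and 1.5 gives conditions 1 and 2.

Conversely, if these conditions hold, 1.5 provides a non-empty open subset of $\prod M_{d_i}$ consisting of admissible maps. Its inverse image under the linear surjection
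$$\operatorname{Hom}(\mathcal P,\mathcal N)\otimes_Ak\to\prod M_{d_i}$$
is open and non-empty. So 2.2 applies to a general $u$.

By 2.1, $q$ is the characteristic function of a dissocié sheaf of rank $r-1$, with degrees $c_1\le\dots\le c_{r-1}$, say. It satisfies the conditions by 1.5. For any sequence $(*)$ we have $q^\sharp(d_i)\ge p^\sharp(d_i)\ge i$, which means $d_i\ge c_i$. Therefore
$$h=\sum d_i+\deg\mathcal N\ \ge\ \sum c_i+\deg\mathcal N=\sum_n nq(n)+\deg\mathcal N,$$
with equality if and only if $d_i=c_i$ for all $i$. ∎

## 3. Examples

The first two examples show the factors of $g$ that appear when hypothesis c) or b) of 1.4 fails. The third shows the role of the submodule $M$.

**Example 3.1.** Take $\mathcal F=\mathcal O^2$ and $M=XR^2$, so that $\alpha_1=2$ and $\beta_1=0$. For a single column in $M_1$ we get $g=X$. Every map degenerates along the same plane.

**Example 3.2.** Take $A=k$ and $\mathcal N=\mathcal O\oplus\Omega^1$. The sheaf $\Omega^1(n)$ has no sections for $n\le1$ and is globally generated for $n\ge2$. Hence $b_0=1$, the minimal degrees are $(0,2,2)$, and the minimal shift is $0$.

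The degrees $(1,2,2)$ satisfy condition 1 of 2.3 but not condition 2. The column $S_1$ is the generator of $\mathcal O$ multiplied by a linear form with indeterminate coefficients, and this form divides $g$. The map degenerates along a plane that moves with $u$.

**Example 3.3.** Let $A$ be a discrete valuation ring with uniformizer $\pi$, and let $\mathcal N$ be the kernel of
$$(\pi,X,Y,Z,T):\mathcal O\oplus\mathcal O(-1)^4\to\mathcal O .$$
Its closed fibre is the sheaf of 3.2, but now $M=(X,Y,Z,T)\oplus H^0_*\Omega^1$. Thus $M_0=0$, and every element of $M_1$ vanishes on a plane. It follows that $b_0=0$, the minimal degrees are $(2,2,2)$, and the minimal shift is $2$. This recovers the resolution of [HMDP], Example 3.2.
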